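\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\lev}{\operatorname{lev}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\Large On the number of terms of a polar expansion}
\vskip 0.15cm
\centerline{\Large that determine a finite-gap potential}
\vskip 0.8cm

\noindent
A quadrature formula for the $\Psi$-function of a finite-gap operator is
complete only when the constants in it and the equation of the spectral curve
are known. For the problem
\begin{equation}\label{Sch}
\Psi''-u(x)\,\Psi=\lambda\,\Psi
\end{equation}
these constants are the coefficients of Novikov's stationary equation
\cite{novikov}. Ustinov and Brezhnev \cite{ub} proposed to extract them,
together with the curve, from the Laurent expansion of the potential at a pole.
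They did so in genus 2, completing a result of \cite{be}, and for one family of
third-order operators of genus 4. Their genus 2 curves involve the expansion
through $x^8$ and, at a pole $2x^{-2}$, one of Novikov's constants as an extra
datum. How many terms are needed in general was not established.

In this note we treat operators of any order $n$ and any genus $g$, singular
curves included, at any pole or regular point. We show that the coefficients of
weight at most $4g+2$ give the curve and the commuting operators by linear
algebra alone, and that those of weight at most $\max(n,4g+2)$ determine the
operator itself. For (\ref{Sch}) this is the expansion through $x^{4g}$, and its
last term cannot be dropped at a pole of any type. For fixed $n$ the necessary
weight is $2pg/(p-1)+O(1)$, where $p$ is the least prime divisor of $n$.

Consider an operator
\begin{equation}\label{L}
L=\partial^n+u_2\,\partial^{n-2}+\cdots+u_n,\qquad n\ge2,
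\end{equation}
with coefficients meromorphic near $x=0$. It is {\it finite-gap} if it commutes
with an operator of order prime to $n$. Its centralizer is then the coordinate
ring of the spectral curve \cite{bc,krichever}. The orders of the operators in
this ring form a semigroup $\Gamma\subset\N=\{0,1,\ldots\}$, and the number of
gaps $|\N\setminus\Gamma|$ is the (arithmetic) {\it genus} of $L$. The
coefficients expand as
$$
u_j=\sum_{w\ge0}u_{j,w}\,x^{w-j},
$$
and we call $w$ the {\it weight} of $u_{j,w}$. In (\ref{Sch}) the coefficient of
$x^k$ has weight $k+2$.

{\it Remark.} The constants of a commuting operator are known to satisfy a
linear system. Jim\'enez-Pastor and Rueda \cite{jr1,jr2} use this to compute the
centralizer and the ideal of the curve when the $u_j$ are given exactly, in a
differential field. Here only a finite jet is given, and the point is to bound
its length. The closest result of this kind known to us is that of \cite{bggp},
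where a smooth curve is recovered from truncated expansions of all its
holomorphic differentials. The extremal hyperelliptic curves there differ by a
constant term, as do some of ours. We work with Sato's Grassmannian \cite{sw},
whose relation to the poles of $L$ is studied in \cite{avm}. For a smooth curve
and $N\ge2g+3$, Lemma~3 below is dual to the Castelnuovo--Mumford theorem on
products of sections \cite{mumford} (see \cite{eks} for singular curves), and
its proof borrows Clifford's counting argument. Degree bounds like Lemma~4
belong to the theory of monomial curves \cite{pinkham}, and we claim no novelty
for it.

Give the monomials $x^d\partial^e$ and $x^dz^e$ the {\it level} $d-e$, and let
$\lev$ denote the least level occurring in an operator or a series. Thus $L$ and
$L'$ agree up to weight $N$ exactly when $\lev(L-L')>N-n$. The coefficients of
the pseudodifferential operator $L^{k/n}$ are isobaric differential polynomials
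in the $u_j$. Therefore
\begin{equation}\label{iso}
\mbox{the terms of level $\le N-k$ in $L^{k/n}$ involve only the $u_{j,w}$ with
$w\le N$.}
\end{equation}

Put $K=\C((z^{-1}))$ and $\lambda=z^n$, and write $O(z^k)$ for a series of
degree at most $k$. Call a subspace $W\subset K$ {\it admissible} if the set
$\Delta$ of degrees of its nonzero elements satisfies
$|\Delta\setminus\N|=|\N\setminus\Delta|<\infty$. A {\it wave function} of $W$
is a series
$$
\Psi=e^{xz}\Big(1+\sum_{k\ge1}\xi_k(x)\,z^{-k}\Big)=\sum_d x^d\,\psi_d(z),
\qquad \psi_d\in W,
$$
in which the $\xi_k\in\C((x))$ have poles of bounded order. We use the following
known facts (\cite{krichever}, \cite[\S\S5,\,6]{sw}). Whether or not $x=0$ is a
pole, a finite-gap $L$ has an admissible $W$ with a wave function satisfying
$L\Psi=\lambda\Psi$. The ring
$$
R=\{r\in K:\ rW\subset W\}
$$
consists of those $r$ for which $M_r=r(L^{1/n})$ is a differential operator. The
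map $r\mapsto M_r$ is an isomorphism onto the centralizer, and $M_r\Psi=r\Psi$.
In particular, $\Gamma$ is the set of degrees of $R$. Conversely, an admissible
$W$ comes from a finite-gap operator (\ref{L}) if its elements converge near
$z=\infty$ and its ring $R$ contains $z^n$ and has finitely many gaps.
Multiplying $W$ and $\Psi$ by a series $1+O(z^{-1})$ changes neither $L$ nor
$R$.

We first translate agreement of Laurent coefficients into these terms. Say that
$W$ and $W'$ are {\it congruent up to weight $N$} if they have the same $\Delta$
and have bases $f_d,\,f'_d=z^d+\cdots$ $(d\in\Delta)$ with
$\deg(f_d-f'_d)<d-N$. Put $t=xz$ and $\mathcal E=e^t\,\C[t,t^{-1}]$.

\medskip
{\bf Lemma 1:} {\it An admissible $W$ has exactly one wave function. It has
level $0$, and its part of level $w$ lies in $x^w\mathcal E$. For $d\in\Delta$
we have $\deg\psi_d=d$, so these $\psi_d$ form a basis of $W$. Also
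$\lev(D\Psi)=\lev D$ for every differential operator $D$ over $\C((x))$. If $W$
and $W'$ are congruent up to weight $N$, then the corresponding operators $L$
and $L'$ agree up to weight $N$.}
\medskip

For large $k_0$ the set $S=\{d\ge-k_0\}\setminus\Delta$ has exactly $k_0$
elements. In the identity
$$
e^t\sum_{k=0}^{k_0}\beta_k\,t^{-k}=\sum_{d\ge-k_0}\frac{P(d)}{(d+k_0)!}\,t^d
$$
$P$ runs over all polynomials of degree at most $k_0$, and its coefficient at
$d^{k_0}$ is $\beta_0$. Lagrange interpolation on $S$ therefore gives
\begin{equation}\label{split}
\C((t))=H\oplus e^t\,t^{-1}\C[t^{-1}],
\end{equation}
where $H$ consists of the series with all exponents in $\Delta$. The monic $P$
vanishing on $S$ gives a series $h=\sum_{d\in\Delta}h_dt^d=e^t(1+O(t^{-1}))$
with all $h_d\ne0$.

Write $f_d=z^d+\sum_{k\ge1}f_{d,k}z^{d-k}$ and look for
$\Psi=\sum_{d\in\Delta}\sum_{w\ge0}\varphi_{d,w}\,x^{d+w}f_d$. The part of level
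$w$ is $x^w$ times
$$
\sum_{d}\varphi_{d,w}\,t^d+\sum_{k=1}^w\sum_d\varphi_{d,w-k}\,f_{d,k}\,t^{d-k}.
$$
Take $\varphi_{d,0}=h_d$. For $w\ge1$, by (\ref{split}), exactly one choice of
the $\varphi_{d,w}$ puts this sum into $e^tt^{-1}\C[t^{-1}]$. We obtain a wave
function whose part of level $w$ depends only on the $f_{d,k}$ with $k\le w$.

If there were two wave functions, the lowest part of their difference would be
$x^wy(t)$ with $0\ne y\in e^tt^{-1}\C[t^{-1}]$. Each term of $y$ is the leading
term of an element of $W$, so $y\in H$, contrary to (\ref{split}).

The lowest part $x^\ell Q(x\partial)$ of a nonzero operator $D$ sends $h(xz)$ to
$x^\ell\sum Q(d)h_dt^d\ne0$. Hence $\lev(D\Psi)=\lev D$. Finally, for congruent
spaces $\lev(\Psi-\Psi')>N$, and the identity
$(L-L')\Psi=(\lambda-L')(\Psi-\Psi')$ gives $\lev(L-L')>N-n$. \hfill$\square$

\medskip
{\bf Lemma 2:} {\it Let $\Phi$ be a series of finite level whose part of level
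$w$ lies in $x^w\mathcal E$ for every $w$. If $\lev\,(L-\lambda)\Phi\ge N-n$,
then $\lev(\Phi-\eta\Psi)\ge N$ for some $\eta\in K$. If $L$ and $L'$ agree up
to weight $N\ge0$, then $W$ and $W'$ are congruent up to weight $N$ after
multiplying $W$ by a series $1+O(z^{-1})$.}
\medskip

Suppose that $\lev\Phi=w<N$. The lowest part of $\Phi$ is $z^{-w}y(t)$ with
$y\in\mathcal E$, and $L_0y=y$ for
$L_0=\partial_t^n+\sum u_{j,0}\,t^{-j}\partial_t^{n-j}$. Since
$$
(L_0-1)\,e^tt^k=e^t\big(nk\,t^{k-1}+O(t^{k-2})\big),
$$
the highest power of $t$ in $e^{-t}y$ is $t^0$. So the solutions in $\mathcal E$
form a line, and $y=ch$. Subtract $cz^{-w}\Psi$ from $\Phi$ and repeat.

For the second claim take $\Phi=\Psi'$. We get $\lev(\Psi'-\eta\Psi)>N$, and the
parts of level $\le0$ show that $\eta=1+O(z^{-1})$ and $\Delta=\Delta'$. The
bases $\eta\psi_d/h_d$ and $\psi'_d/h_d$ give the congruence. \hfill$\square$

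The main step is to show that a series which nearly preserves $W$ is close to
one which preserves it exactly.

\medskip
{\bf Lemma 3:} {\it Let $\Gamma$ have at most $g$ gaps, and let $N\ge2g+2$. If
$\eta\in K$ satisfies $\eta f\in W+O(z^{\deg f-N})$ for all nonzero $f\in W$,
then $\eta\in R+O(z^{-N})$.}
\medskip

Let $f_*\in W$ have the least degree $d_*$. Write
$\eta f_*=\tilde f+O(z^{d_*-N})$ with $\tilde f\in W$, and put $r=\tilde f/f_*$.
Then $\eta-r=O(z^{-N})$, so $r$ also satisfies the hypothesis. We prove that
$r\in R$.

The space $V=\{f\in W:\ rf\in W\}$ is an $R$-module containing $f_*$. Hence its
set of degrees $\Delta_V$ is stable under addition of $\Gamma$, and
$\ell=\dim W/V=|\Delta\setminus\Delta_V|$ is finite. Suppose that $\ell>0$. Let
$d$ be the least element of $\Delta\setminus\Delta_V$, and let $\alpha\ge1$ be
the number of elements of $\Delta$ below $d$. All of these lie in $\Delta_V$. So
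the difference between an element of $\Delta\setminus\Delta_V$ and one of them
is a gap of $\Gamma$. Two sets of $\ell$ and $\alpha$ integers have at least
$\ell+\alpha-1$ distinct differences, whence
\begin{equation}\label{cliff}
\ell+\alpha\le g+1.
\end{equation}

Now take $f\in W$ of degree $d$. Then $f\notin V$, so $rf=\hat f+v$ with
$\hat f\in W$, $v\ne0$ and $\deg v\le d-N$. The elements $\rho\in R$ of degree
less than $N$ form a space of dimension at least $N-g$. Those with
$\rho f\in V$ form a subspace of codimension at most $\ell$. For such $\rho$ the
series $\rho v=r\rho f-\rho\hat f$ lies in $W$ and has degree less than $d$.
Since $v\ne0$, this subspace has dimension at most $\alpha$. Thus
$N-g\le\ell+\alpha$, and (\ref{cliff}) gives $N\le2g+1$, a contradiction.
\hfill$\square$

\medskip
{\bf Lemma 4:} {\it Let $\Gamma$ have at most $g$ gaps. Then it is generated by
$A=\Gamma\cap[1,2g+1]$. Give the variable $X_a$, $a\in A$, the degree $a$. The
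kernel of the map $X_a\mapsto z^a$ is generated by differences of monomials of
equal degree at most $4g+2$.}
\medskip

For $\sigma\ge1$ there are at least $\sigma-1-2g$ integers $c\in[1,\sigma-1]$
with $c,\,\sigma-c\in\Gamma$. Taking $\sigma\ge2g+2$ proves the first claim.
Recall also that $\Gamma$ contains all integers $\ge2g$.

Two monomials of degree $\nu$ with a common variable are equal modulo relations
of lower degree. Let $\nu\ge4g+3$ and $m=\min A$. It suffices to join any
monomial of degree $\nu$ to one containing $X_m$ by a chain in which neighbours
share a variable. Let the monomial contain $X_b$, and put
$\sigma=\nu-b\ge2g+2$. All the integers $c$ above are at least $m$, so the
largest satisfies $c\ge m+\sigma-2g-2$. Then $b+c-m\ge\nu-2g-2>2g$, so
$b+c-m\in\Gamma$. The decompositions
$$
\nu=b+c+(\sigma-c)=m+(b+c-m)+(\sigma-c)
$$
supply the chain. \hfill$\square$

We can now find the curve. Let $L$ have genus at most $g$. Every operator of
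order at most $s$ commuting with $L$ has the form
\begin{equation}\label{M}
M=\sum_{k=0}^s b_k\,(L^{k/n})_+
\end{equation}
with constant $b_k$, where $(\ )_+$ is the differential part. Suppose that an
operator (\ref{M}) satisfies only
\begin{equation}\label{lin}
\lev\,[L,M]\ge2g+2-n.
\end{equation}
This is a finite linear system for the $b_k$. By (\ref{iso}), its entries are
polynomials in the Laurent coefficients of weight at most $s+2g+1$.

Since $(L-\lambda)M\Psi=[L,M]\Psi$, Lemma~2 gives an $\eta$ with
$\lev(M\Psi-\eta\Psi)\ge2g+2$. The coefficients of $M\Psi$ at powers of $x$ lie
in $W$, so $\eta\psi_d\in W+O(z^{d-2g-2})$ for all $d\in\Delta$. By Lemma~3,
$\eta=r+O(z^{-2g-2})$ with $r\in R$. Hence
$\lev(M-M_r)=\lev\,(M-M_r)\Psi>0$. But a nonzero operator of the form (\ref{M})
has a constant leading coefficient, and therefore has level at most $0$. Thus
$M=M_r$, and $M$ commutes with $L$.

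Solve (\ref{lin}) with $s=2g+1$. The positive orders of the solutions form the
set $A$. Choose a monic solution $M_a$ of each order $a\in A$. Its eigenvalue
$r_a=\sum_{k\le a}b_kz^k$ is found from $M_a=\sum_{k\le a}b_kL^{k/n}$ by
comparing the coefficients at $x^0\partial^k$:
\begin{equation}\label{neg}
b_k=-\sum_{j=k+1}^a b_j\,[x^0\partial^k]\,L^{j/n},\qquad k=-1,-2,\ldots
\end{equation}
By (\ref{iso}), this formula involves only weights up to $a-k$.

For each $\gamma\in\Gamma$ fix a monomial $X^{(\gamma)}$ of degree $\gamma$. Its
values at $X_a=r_a$ form a basis of $R$. So every monomial $Y$ of degree
$\nu\le4g+2$ satisfies, at $X_a=r_a$, a unique relation
\begin{equation}\label{curve}
Y=\sum_{\gamma\in\Gamma,\ \gamma\le\nu}k_{Y,\gamma}\,X^{(\gamma)}.
\end{equation}
The $k_{Y,\gamma}$ are found successively by comparing coefficients at
$z^\nu,\ldots,z^0$, which requires only the $b_k$ with $a-k\le4g+2$. By Lemma~4,
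the leading forms of (\ref{curve}) generate all relations among the $z^a$. Hence
(\ref{curve}) reduces every polynomial to a combination of the $X^{(\gamma)}$,
and so generates all relations among the $r_a$. We have proved the following.

\medskip
{\bf Proposition 1:} {\it Let $L$ be a finite-gap operator of any order and of
genus at most $g$, and let $x=0$ be any pole or regular point. An operator
$(\ref{M})$ commutes with $L$ if and only if it satisfies the linear system
$(\ref{lin})$. The solutions with $s=2g+1$ generate the centralizer of $L$, and
$(\ref{curve})$ is a complete system of equations of the spectral curve. All the
constants in these operators and equations are obtained by rational operations
from the Laurent coefficients of weight at most $4g+2$.}
\medskip

The expression for $\lambda$ as a polynomial in the $r_a$ is found in the same
way as (\ref{curve}), from the weights up to $\max(n,4g+2)$. Let $M$ be a
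product of the $M_a$ of order prime to $n$, and let $\mu$ be its eigenvalue.
Elimination of derivatives from $L\Psi=\lambda\Psi$, $M\Psi=\mu\Psi$, as in
\cite{ub,prz}, leads to a first-order equation $\Psi'=\chi\Psi$. The resulting
formula $\Psi=\exp\int\chi\,dx$ now contains no unknown constants.

For (\ref{Sch}) all this takes a closed form. Define isobaric differential
polynomials by $F_0=1$ and $F'_{k+1}=\frac14F'''_k-uF'_k-\frac12u'F_k$. Put
$c_0=1$. The commutator of $L$ with $\sum_{j=0}^g c_j(L^{g-j+1/2})_+$ is a
nonzero multiple of the derivative of $\sum_{j=0}^g c_jF_{g+1-j}$. So, for a
potential of genus exactly $g$, Novikov's constants are the unique solution of
\begin{equation}\label{kdv}
[x^i]\,\big(F_{g+1}+c_1F_g+\cdots+c_gF_1\big)=0,\qquad i\le2g,\quad i\ne0.
\end{equation}
With these constants and $F=\sum_{i+j+k=g}\lambda^ic_jF_k$, the formulae of
Drach, in the form given in \cite{ub}, read
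$$
\Psi=\sqrt F\,\exp\!\int\frac{\mu}{F}\,dx,\qquad
\mu^2=[x^0]\Big(\tfrac14F'^2-\tfrac12FF''+(u+\lambda)F^2\Big).
$$
Both (\ref{kdv}) and the curve involve the expansion of $u$ only through
$x^{4g}$.

As an illustration, take $g=2$ and $u=2x^{-2}+a_2x^2+a_3x^3+\cdots$. The
equations (\ref{kdv}) with $i=-2,\,1,\,4$ are
$$
4c_2=-5a_2,\qquad 3a_3\,c_1=-10a_5,\qquad
12\,(a_2^2-6a_6)\,c_1=880a_8-120a_2a_4-45a_3^2.
$$
The first two appear in \cite{ub}. The third determines $c_1$ when $a_3=0$, and
so removes the extra datum. Indeed, if $a_3=a_2^2-6a_6=0$, then
$F_2=\mathrm{const}+O(x^5)$, and by Proposition~1 the potential is one-gap.

We turn from the curve to the operator. Let $L$ and $L'$ have order $n$ and
genera $g$ and $g'$. Suppose that they agree up to a weight
$N\ge\max(n,\,2g+2g'+2)$. We show that $L=L'$.

For $a\in\Gamma\cap[1,2g+1]$ form the operator (\ref{M}) for $L'$ with the
constants of $M_a$. By (\ref{iso}), its commutator with $L'$ has level greater
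than $N-n-a\ge2g'+1-n$. By Proposition~1 this commutator vanishes. Thus
$\Gamma\subset\Gamma'$. By symmetry $\Gamma=\Gamma'$, so $g=g'$ and $N\ge4g+2$.
Formula (\ref{neg}) gives $r'_a-r_a=O(z^{a-N-1})$. The equations (\ref{curve})
of the two curves therefore coincide, and $r_a\mapsto r'_a$ defines an
isomorphism $\iota:R\to R'$.

Write $\lambda$ as a polynomial of weighted degree $n$ in the $r_a$. Then
$\iota(\lambda)-\lambda$ is an element of $R'$ of degree at most $n-N-1<0$, so
it is zero. The field of fractions of $R$ has degree $n$ over $\C(\lambda)$, and
its $n$ embeddings into $K$ over $\C(\lambda)$ are $r(z)\mapsto r(\omega z)$,
$\omega^n=1$. Since $\iota$ preserves leading coefficients, $\omega=1$. Hence
$R=R'$.

By Lemma~2 we may assume that $W$ and $W'$ are congruent up to weight $N$. After
a further multiplication by $1+O(z^{-N-1})$ they share the basis element $f_*$
of least degree $d_*$. In degrees $d\ge d_*+2g$ the space $Rf_*$ supplies common
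basis elements. Let $d\in\Delta$ and $d<d_*+2g$. We have $\dim W/Rf_*\le g$,
while the elements of $R$ of degree at most $2g$ form a space of dimension
$g+1$. So $\rho f_d\in Rf_*$ for some nonzero $\rho\in R$ with $\deg\rho\le2g$.
Then $\rho\,(f'_d-f_d)$ lies in $W'$ and has degree less than $2g+d-N<d_*$.
Hence $f'_d=f_d$. Thus $W=W'$ and $L=L'$.

For odd $n$ and large genus a different argument gives more. Let $L\ne L'$, and
let $w\ge1$ be the first weight in which they differ. By Lemma~2 we may assume
that $W$ and $W'$ are congruent up to weight $w-1$. For $c\in\Z/n$ let $m_c$ be
the least element of $\Delta$ in the class $c$. Put $v_c=f_{m_c}$ and
$v'_c=f'_{m_c}$. These are bases of $W$ and $W'$ over $\C[\lambda]$, and
$$
v'_c-v_c=\varepsilon_c\,z^{m_c-w}+\cdots.
$$
If all the $\varepsilon_c$ had the same value $\varepsilon$, then
$(1+\varepsilon z^{-w})W$ and $W'$ would be congruent up to weight $w$. This is
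excluded by Lemma~1. So the least period $e$ of $c\mapsto\varepsilon_c$ is a
divisor of $n$ greater than $1$. Put $q=n/e$.

Regard $K$ as an $n$-dimensional space over $K_0=\C((\lambda^{-1}))$, and define
a $K_0$-linear map by $Gv_c=v'_c$. Identify a series with the operator of
multiplication by it. For $y=z^k+\cdots$ we have
\begin{equation}\label{conj}
(G^{-1}yG-y)\,(z^d+\cdots)=(\varepsilon_d-\varepsilon_{d+k})\,z^{d+k-w}+\cdots.
\end{equation}
For $j\in\Z/n$ choose monic $y_j\in R$ and $y'_j\in R'$ of the least possible
degrees $k_j$ and $k'_j$ in the class $j$. Counting gaps class by class gives
\begin{equation}\label{selmer}
\sum_j k_j=ng+\tfrac12n(n-1),\qquad \sum_j k'_j=ng'+\tfrac12n(n-1).
\end{equation}
In the exterior algebra of $\operatorname{End}_{K_0}K$ consider
$$
\Omega=\bigwedge_j y_j\ \wedge\ \bigwedge_{e\nmid j}G^{-1}y'_jG
=\bigwedge_j y_j\ \wedge\ \bigwedge_{e\nmid j}\big(G^{-1}y'_jG-y'_j\big).
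$$
The two expressions are equal because the $y_j$ span $K$ over $K_0$.

Let $E_{c,i}$ be the matrix unit sending $v_c$ to $v_{c+i}$. All factors in the
first expression preserve $W$. Hence the coordinates of $\Omega$ with respect to
exterior products of the $E_{c,i}$ are polynomials in $\lambda$.

Give $\lambda^kE_{c,i}$ the degree $nk+m_{c+i}-m_c$, and consider the leading
parts in the second expression. That of $y_j$ has degree $k_j$ and involves the
units $E_{c,j}$, all with coefficient $1$. By (\ref{conj}), that of
$G^{-1}y'_jG-y'_j$ has degree $k'_j-w$ and involves the units $E_{c,j-w}$, with
coefficients $\varepsilon_c-\varepsilon_{c+j}$. For $e\nmid j$ these
coefficients are not all zero but have zero sum, so they are not all equal.

Put $\kappa_i=\max_c(m_{c+i}-m_c)$. Then $\kappa_i\ge0$,
$\kappa_i\equiv i\pmod n$, and every $E_{c,i}$ has degree at least
$-\kappa_{-i}$. For each $i$ select a unit $E_{c,i}$ of degree $\kappa_i$. If
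$e\nmid i+w$, select also a unit $E_{c',i}$ with
$\varepsilon_{c'}-\varepsilon_{c'+i+w}\ne\varepsilon_c-\varepsilon_{c+i+w}$. The
exterior product of the selected units occurs in the product of the leading
parts with a nonzero coefficient. The corresponding power of $\lambda$ must be
nonnegative, so
$$
\sum_jk_j+\sum_{e\nmid j}(k'_j-w)\ \ge\
\sum_i\kappa_i-\sum_{e\nmid i+w}\kappa_{-i}\ =\sum_{i\equiv w\ (e)}\kappa_i.
$$
The last sum consists of $q$ distinct nonnegative integers congruent modulo $e$.
It is therefore at least $n(q-1)/2$. The same bound holds for
$\sum_{e\mid j}k'_j$. Together with (\ref{selmer}) this gives
$$
(n-q)\,w\le n(g+g')+n(n-q),\qquad\mbox{that is,}\qquad
w\le n+\frac{e}{e-1}\,(g+g').
$$
Since $e$ is at least the least prime divisor of $n$, the two arguments yield
the following.

\medskip
{\bf Proposition 2:} {\it Let $L\ne L'$ be finite-gap operators $(\ref{L})$ of
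order $n$ and genera $g$, $g'$. Let $p$ be the least prime divisor of $n$. At
every point, $L$ and $L'$ differ in a Laurent coefficient whose weight $w$
satisfies both}
$$
w\le\max(n,\ 2g+2g'+2)\qquad\mbox{\it and}\qquad
w\le n+\frac{p}{p-1}\,(g+g').
$$

Two families of examples show how precise these bounds are. First let $n=2$ and
$0\le m\le\min(g,g')$. Choose coprime monic polynomials $U_1(\lambda)$,
$U_2(\lambda)$ of degrees $g-m$, $g'-m$. There are monic $T_1$, $T_2$ of degrees
$g+m+1$, $g'+m+1$ with
$$
T_1U_2-T_2U_1=1.
$$
Put $\theta_i=\sqrt{T_i/U_i}=z^{2m+1}+\cdots$ and
$W_i=z^{-m}\big(\C[\lambda]+\C[\lambda]\,\theta_i\big)$. These spaces are
admissible. Since $h_d\ne0$ exactly on $\Delta$, the equation $L_0h=h$ shows
that the exponents at $x=0$ are $-m$ and $m+1$. Both potentials thus begin with
$m(m+1)x^{-2}$.

As $T_i$ and $U_i$ are coprime, $R_i=\C[\lambda]+\C[\lambda]\,U_i\theta_i$. So
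the curves are $\mu^2=U_iT_i$, of genera $g$ and $g'$. They are smooth if the
$U_i$ have simple roots and each $T_i$ is replaced by $T_i+cU_i$ with one
generic $c$. The rings differ: $U_1T_1=U_2T_2$ would give $g=g'$ and
$(U_2^2-U_1^2)\,U_1T_1=U_1U_2$, which is impossible by degree. On the other
hand, $(\theta_1/\theta_2)^2=1+1/(U_1T_2)$, so $W_1$ and $W_2$ are congruent up
to weight $2g+2g'+1$.

{\it Hence, at a pole of every type and at a regular point, two different
potentials of genera $g$ and $g'$ can agree through $x^{2g+2g'-1}$.} The case
$g'=g-1$ also shows that $2g+2$ in (\ref{lin}) cannot be lowered. Indeed, the
constants of the operator of order $2g-1$ commuting with $L_2$ give an $M$ with
$\lev\,[L_1,M]\ge2g+1-n$, although $[L_1,M]\ne0$.

Next let $p,s\ge2$ be any coprime integers. Put $g_0=(p-1)(s-1)/2$ and
$\theta=z^s(1+z^{-ps})^{1/p}$. The admissible spaces $z^{-g_0}\C[z^p,\theta]$
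and $z^{-g_0}\C[z^p,z^s]$ are congruent up to weight $ps-1$. They give operators
$P_1$, $P_2$ of order $p$ and genus $g_0$. The first has the smooth curve
$\mu^p=\lambda^s+1$, and the second has the cuspidal curve $\mu^p=\lambda^s$.

For any $n=ap+bs\ge2$ with $a,b\in\N$, the operators
$P_1^{n/p}(1+P_1^{-s})^{b/p}$ and $P_2^{n/p}$ are differential operators of the
form (\ref{L}). By (\ref{iso}) they agree up to weight $ps-1$. Centralizers are
commutative, so these operators have the same centralizers as $P_1$ and $P_2$.
Their curves are therefore not isomorphic.

Let $\mathcal N(n,g)$ be the least $N$ such that the Laurent coefficients of
weight at most $N$ at a point always determine a finite-gap operator of order
$n$ and genus at most $g$. Adding a constant to $L$ shows that
$\mathcal N(n,g)\ge n$. The last example gives $\mathcal N(n,g)\ge ps$ whenever
$g_0\le g$ and $n\in p\N+s\N$. We apply it with $(p,s)=(2,2g+1)$. We also apply
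it with $p$ the least prime divisor of $n$ and $s$ the largest integer
$\le1+2g/(p-1)$ not divisible by $p$. When $s=1$, the bound $\mathcal N\ge n$
suffices instead. Comparison with Proposition~2 gives our last statement.

\medskip
{\bf Proposition 3:} {\it If $n$ is even or $n>2g$, then}
$$
\mathcal N(n,g)=\max(n,\ 4g+2).
$$
{\it If $n$ is prime and $s=1+2g/(n-1)$ is an integer not divisible by $n$, then
$\mathcal N(n,g)=ns$. For all $n$ and $g$, with $p$ the least prime divisor of
$n$,}
$$
\frac{2pg}{p-1}-p\ <\ \mathcal N(n,g)\ \le\ \frac{2pg}{p-1}+n.
$$

In particular, $\mathcal N(2,2)=10$ is the weight of the term $x^8$ in the
formulae of \cite{ub}. For third-order operators $\mathcal N(3,g)=3g+3$ whenever
$g\not\equiv2\pmod3$. In genus 4, the genus of the trigonal example of
\cite{ub}, this gives weight 15. For the remaining pairs with odd $n\le2g$ we
have determined $\mathcal N(n,g)$ only to within $n+p$, and its exact value is
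left open.

\end{document}
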